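\documentclass[aps,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{Nucleon strange $s\bar s$ asymmetry from the $\Lambda/\bar\Lambda$ spin transfer\\ at next-to-next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The difference between the longitudinal spin transfers to $\Lambda$ and $\bar\Lambda$ in semi-inclusive deep inelastic scattering has been connected with the $s\bar s$ asymmetry of the nucleon by leading order calculations. We derive this connection at next-to-next-to-leading order (NNLO) in QCD, for arbitrary fragmentation functions. An all-order chirality identity and one finite interference term determine the complete NNLO coefficient functions of the yield-weighted $\Lambda-\bar\Lambda$ spin transfer. They lead to a formula for $s-\bar s$ in terms of proton and neutron data, the valence distributions and a single fragmentation function. The known leading order test of $s=\bar s$ fails at NNLO, because valence quarks produce a signal even in a symmetric sea. We give this background for all $x$ and $z$, evaluate its large-$z$ form in closed form, and show that it falls as $1-z$ relative to the true signal.
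\end{abstract}

\maketitle

\section{Introduction}

The nucleon carries no net strangeness, but its distributions $s(x)$ and $\bar s(x)$ need not coincide. Two sources of a difference are known. Meson-baryon fluctuations generate one nonperturbatively~\cite{cloud}, and three-loop evolution generates one from the valence quarks~\cite{Catani}. Both effects are small, so a proposed signal is useful only if the valence contribution to it is known accurately.

The COMPASS collaboration found different longitudinal spin transfers to $\Lambda$ and $\bar\Lambda$ in semi-inclusive deep inelastic scattering (SIDIS)~\cite{COMPASS}. The interpretations fall into two groups. The first attributes the difference to the strange sea~\cite{MSSY,CDM,DuMa}. In particular, Chi, Du and Ma~\cite{CDM} showed in a leading order (LO) quark-diquark calculation that an asymmetric sea gives the observed trend, and they conjectured that large $z$ is the most sensitive region. The second group stresses the target remnant~\cite{Ellis,Zhao}. Both groups rely on hadronization models.

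A model-independent method exists at LO. Anselmino {\it et al.}~\cite{Anselmino} combined proton and neutron targets to isolate the product of $s-\bar s$ and a fragmentation function (FF), following the difference method of Christova and Leader~\cite{CL}. The coefficient functions of the spin transfer are known at next-to-leading order (NLO) in SIDIS~\cite{DSV}, and recently also in $pp$ collisions~\cite{Jager}. For an unpolarized final hadron, SIDIS has reached NNLO~\cite{NNLO,EW} and the following order~\cite{N3LO}, and unpolarized $\Lambda$ FFs have been fitted at NNLO~\cite{MAP}. To our knowledge, there is no NNLO result for the SIDIS spin transfer.

In this paper, we obtain that result for the $\Lambda-\bar\Lambda$ combination, which is the one that contains $s-\bar s$, and we solve it for the asymmetry. This order matters because it is the first at which the valence quarks survive the subtraction of Ref.~\cite{Anselmino}. The use of chirality to relate coefficient functions is an old idea; an application to inclusive scattering is found in Ref.~\cite{Borsa}. The two-loop functions that we need are taken from Ref.~\cite{EW}. What is new here is their relation to the spin transfer, the resulting formula for $s-\bar s$, and the analysis of the valence background.

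In Sec.~II, we define the charge-odd spin transfer and find its flavor structure. In Sec.~III, we determine its coefficient functions. In Sec.~IV, we extract the asymmetry and discuss the large-$z$ region and the COMPASS data. Section~V is a summary. The amplitudes and integrals are worked out in the Appendix.

\section{THE LONGITUDINAL SPIN TRANSFER AND ITS CHARGE-ODD PART}

We consider $\ell N\to\ell' hX$ with one-photon exchange on an unpolarized target. The variables $x$, $y$, $z$ and $Q^2$ have their usual meaning, and the hadron transverse momentum is integrated over. We assume leading-power collinear factorization with massless quarks in the current fragmentation region. For lepton and hyperon helicities $\lambda_\ell,\lambda_h=\pm1$,
\begin{equation}
\frac{d\sigma^h}{dx\,dy\,dz}=\frac{\pi\alpha_{\rm em}^2}{Q^2y}
\left\{[1+(1-y)^2]F^h+\lambda_\ell\lambda_h\,y(2-y)\,G^h\right\}.
\end{equation}
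Here $F^h$ includes the longitudinal-photon term, and the spin transfer is $A^h=G^h/F^h$. The numerator factorizes as
\begin{equation}\label{fact}
G^h(x,z)=\sum_{a,b}\int_x^1\frac{d\hat x}{\hat x}\int_z^1\frac{d\hat z}{\hat z}\,
f_a\!\left(\frac{x}{\hat x}\right)T_{ba}(\hat x,\hat z)\,\Delta D_b^h\!\left(\frac z{\hat z}\right),
\end{equation}
with all scales equal to $Q$. Below, a product of distributions, kernels and FFs denotes this convolution. It becomes an ordinary product of the moments $\int dx\,dz\,x^{N-1}z^{M-1}$, which exist for large enough $N$ and $M$. Quotients are meant in moment space.

The observable that we study is
\begin{equation}
G^-=F^\Lambda A^\Lambda-F^{\bar\Lambda}A^{\bar\Lambda}.
\end{equation}
Charge conjugation gives $\Delta D_b^{\bar\Lambda}=\Delta D_{\bar b}^{\Lambda}$ and $T_{\bar b\bar a}=T_{ba}$. All terms with an incoming or a fragmenting gluon therefore cancel in $G^-$, and
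\begin{equation}\label{odd}
G^-=\sum_{i,j}q_i^-K_{ji}H_j,\qquad
q_i^-=q_i-\bar q_i,\quad H_j=\Delta D_j^\Lambda-\Delta D_{\bar\jmath}^\Lambda,\quad K_{ji}=T_{ji}-T_{\bar\jmath i},
\end{equation}
where $i$ and $j$ run over quark flavors.

We call a cut diagram \emph{connected} if the incoming and the fragmenting parton lie on the same Dirac trace. Such diagrams are proportional to $\delta_{ij}$. Each of the two photon vertices lies on the trace of one of these partons or on a further trace. For $u,d,s$ we have $\sum_ke_k=0$, so a further trace cannot carry exactly one photon. Listing the remaining possibilities gives, to all orders,
\begin{equation}\label{flavor}
K_{ji}=\delta_{ij}\Big(e_i^2K_1+K_2\sum_ke_k^2\Big)+e_ie_jK_3+e_i^2R_1+e_j^2R_2+R_3 ,
\end{equation}
with six kernels that do not depend on $i$ or $j$. We write $K_r=\sum_n(\alpha_s/2\pi)^nK_r^{(n)}$, where $K_1^{(0)}=\delta(1-x)\delta(1-z)$.

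The kernels $K_2$ and $K_3$ need two traces and start at order $\alpha_s^2$. At that order the only disconnected contribution is the tree process $\gamma^*q_i\to q_iq_j\bar q_j$ with a member of the pair observed. We show below that it contributes to $K_3$ alone, so the $R$'s are $O(\alpha_s^3)$. Through order $\alpha_s^2$, Eq.~(\ref{flavor}) holds for any set of flavors, since a trace with one photon and two gluons vanishes by Furry's theorem.

\section{THE INPUTS OF THE SPIN TRANSFER CALCULATION AT NNLO}

Let $\lambda$, $\eta$ and $\eta'$ be the signs of the helicities of the transverse photon, the incoming quark and the fragmenting parton. Let $\hat\sigma$ be the subtracted hard cross section for these helicities. The coefficient function $T$, and the coefficient function $\Delta C$ of the target-spin structure function $2g_1^h$, differ only in a weight:
\begin{equation}\label{weights}
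T=\frac14\sum_{\lambda,\eta,\eta'}\lambda\eta'\,\hat\sigma,\qquad
\Delta C=\frac14\sum_{\lambda,\eta,\eta'}\lambda\eta\,\hat\sigma .
\end{equation}
To all orders their connected parts obey
\begin{equation}\label{identity}
T_{qq}^{\rm conn}=\Delta C_{qq}^{\rm conn},\qquad
T_{\bar qq}^{\rm conn}=-\Delta C_{\bar qq}^{\rm conn}.
\end{equation}
Indeed, massless propagators and vector vertices preserve chirality along a trace. A connected diagram thus has $\eta'=\eta$ for a fragmenting quark and $\eta'=-\eta$ for a fragmenting antiquark.

We must check that the subtractions respect this rule. The kernels are polynomial in the number of flavors at each order, so we may add auxiliary flavors. Take two flavors $\psi_1,\psi_2$ of equal charge. Use the flavor-changing operator $\bar\psi_1\gamma^+\psi_2$, with definite chirality, for the distribution, and the conjugate flavor combination for the FF. This choice selects exactly the connected diagrams, and the operators do not mix with gluons.

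Now rotate the phase of the right-handed part of $\psi_1$, and rotate a right-handed spectator flavor oppositely. This symmetry has no anomaly and leaves the electromagnetic current invariant. It forbids any term that couples a right-handed distribution operator to a left-handed fragmentation operator, and parity excludes the reverse case. Equation~(\ref{identity}) therefore holds whenever the nonsinglet operators are renormalized as chiral multiplets. This is the standard helicity-conserving $\overline{\rm MS}$ scheme~\cite{MSvN}, which we use for both distributions and FFs.

It follows that the connected part of $K$ is that of the \emph{sum} $\Delta C_{qq}+\Delta C_{\bar qq}$. The scale dependence confirms this sign. The sum evolves with the polarized spacelike kernel $\Delta P^+_{\rm ns}=P^-_{\rm ns}$ and the unpolarized timelike kernel $P^+_{\rm ns}=\Delta P^-_{\rm ns}$. These are the nonsinglet kernels of $q_i^-$ and $H_j$, respectively.

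The disconnected term needs a different argument. The amplitude for $\gamma^*q_i\to q_iq_j\bar q_j$ is proportional to $e_iU+e_jV$, where the photon couples to line $i$ in $U$ and to line $j$ in $V$. Interchanging the roles of $q_j$ and $\bar q_j$ at fixed momenta and helicities reverses the sign of $V$ relative to $U$. Hence $|U|^2$, $|V|^2$ and their collinear subtractions cancel in $T_{ji}-T_{\bar\jmath i}$, and the interference doubles. The interference is finite (see the Appendix) and can be evaluated in four dimensions.

Suppose now that the photon is replaced by an axial current. Then $U$ is multiplied by the chirality $\eta$ of line $i$, and $V$ by the chirality of line $j$, which equals $\eta'$ for an observed quark. In the interference, the weight $\lambda\eta$ of $g_1^h$ becomes
\begin{equation}
\lambda\eta\cdot\eta\eta'=\lambda\eta' ,
\end{equation}
which is the weight of the spin transfer. Thus $K_3^{(2)}$ is twice the coefficient of the product of the axial couplings of $q_i$ and $q_j$ in the $Z$-exchange contribution to $2g_1^h$.

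The neutral-current $g_1^h$ coefficient functions were calculated analytically through NNLO by Bonino {\it et al.}~\cite{EW}, with the normalization and expansion parameter used here. In terms of the $\overline{\rm MS}$ building blocks in their Eqs.~(3.8) and (3.9), our result is
\begin{align}
K_1^{(1)}&=\Delta C_{qq}^{1,(1)},\nonumber\\
K_1^{(2)}&=\Delta C_{qq}^{1,(2)}+\Delta C_{qq,{\rm Fcon},1}^{1,(2)}
+\Delta C_{\bar qq}^{1,(2)}+\Delta C_{\bar qq,{\rm Fcon}}^{1,(2)},\nonumber\\
K_2^{(2)}&=\Delta C_{qq,{\rm Fcon},2}^{1,(2)},\qquad
K_3^{(2)}=2\,\Delta C_{q'q,{\rm NoW},4}^{1,(2)} .\label{kernels}
\end{align}
The four terms of $K_1^{(2)}$ are the connected terms proportional to $e_q^2$ in the $q\to q$ and $q\to\bar q$ channels. The block in $K_2^{(2)}$ multiplies $\sum_ke_k^2$, and the block in $K_3^{(2)}$ is the axial-axial interference. The NLO line is known~\cite{DSV}. Equations~(\ref{odd}), (\ref{flavor}) and (\ref{kernels}) give $G^-$ completely at NNLO.

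The kernels $K_2^{(2)}$ and $K_3^{(2)}$ control the background to $s-\bar s$, so we also derive them directly. In the Appendix they are written as convergent phase space integrals of four short amplitudes, Eq.~(\ref{integrals}). There we prove the bounds
\begin{equation}\label{bounds}
|K_2^{(2)}(x,z)|\le{\rm const}\,\frac{1-z}{x^4z^3},\qquad
|K_3^{(2)}(x,z)|\le\frac{\rm const}{x^3z^2},
\end{equation}
and the limit
\begin{equation}\label{limit}
\lim_{z\to1}K_3^{(2)}(x,z)=-4C_FT_F\,\phi(x),
\end{equation}
where $C_FT_F=2/3$ and
\begin{align}
\phi(x)&=(1-x)\left[{\rm Li}_2(1-x)+\ln^2x\right]-\frac{1+x^2}{1+x}S_2(x)
+\frac{{\rm Li}_2(1-x)+\frac12\ln^2x}{1-x}-1,\label{phi}\\
S_2(x)&=-2\,{\rm Li}_2(-x)+\tfrac12\ln^2x-2\ln x\ln(1+x)-\zeta_2 .\nonumber
\end{align}

\section{RESULTS AND DISCUSSION}

We take three flavors and use isospin symmetry, which gives $H_d=H_u$ and interchanges $u^-$ and $d^-$ between proton and neutron. Feed-down from $\Sigma^*$ and $\Sigma^0$ respects this symmetry and is contained in the FFs, with no branching weights to choose. Hyperons from weak decays must be removed from the sample. All distributions below refer to the proton, and $v=u^-+d^-$.

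From the data and the valence distributions we form
\begin{equation}\label{obs}
\mathcal I=\frac{3\,(G_p^--G_n^-)}{u^--d^-},\qquad
\mathcal S=\frac{3\left[(4u^-+d^-)G_n^--(u^-+4d^-)G_p^-\right]}{u^--d^-}.
\end{equation}
At LO these are the combinations of Ref.~\cite{Anselmino}, and $\mathcal S=s^-(x)H_s(z)$. Beyond LO, set $W_i=\sum_jK_{ji}H_j$. Then $G_p^-=u^-W_u+d^-W_d+s^-W_s$, and therefore
\begin{equation}\label{exact}
\mathcal I=3(W_u-W_d),\qquad \mathcal S=9s^-W_s+3v\,(4W_d-W_u).
\end{equation}
We insert Eq.~(\ref{flavor}) with $\sum_ke_k^2=2/3$ and $\sum_je_jH_j=(H_u-H_s)/3$. Up to $O(\alpha_s^3)$,
\begin{align}
\mathcal I&=K_1H_u+K_3(H_u-H_s),\label{Ieq}\\
\mathcal S&=s^-\left[(K_1+6K_2)H_s+K_3(H_s-H_u)\right]+v\left[6K_2H_u+2K_3(H_s-H_u)\right].\label{Seq}
\end{align}
In Eq.~(\ref{Seq}), $H_u$ occurs only in terms of order $\alpha_s^2$, where Eq.~(\ref{Ieq}) allows us to replace it by $\mathcal I$. For $H_s\neq0$ we obtain our main result,
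\begin{equation}\label{main}
s-\bar s=\frac{\mathcal S-v\left[(6K_2-2K_3)\,\mathcal I+2K_3H_s\right]}
{(K_1+6K_2+K_3)H_s-K_3\,\mathcal I}+O(\alpha_s^3).
\end{equation}

At fixed $M$, the only fragmentation input in Eq.~(\ref{main}) is the number $H_s(M)$, and the same number serves for every $N$. The $\Lambda$ polarization at the $Z$ pole measures a weighted sum of the $H_j$~\cite{DSV}. Once heavy flavors are subtracted, it can be combined with $\mathcal I$ to fix $H_s$. The right side of Eq.~(\ref{main}) must also be independent of $M$, which provides a test for power corrections.

One can test $s=\bar s$ without any polarized FF. If $s^-=0$, the numerator of Eq.~(\ref{main}) vanishes. The term with $H_s$ is already of order $\alpha_s^2$, so we may use the LO positivity bound $|H_s|\le D_s^\Lambda+D_{\bar s}^\Lambda$ in it. A symmetric sea then requires, at each $x$ and $z$,
\begin{equation}\label{test}
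\left|\mathcal S-v\,(6K_2-2K_3)\,\mathcal I\right|\le
2\,|vK_3|\,\big(D_s^\Lambda+D_{\bar s}^\Lambda\big)+O(\alpha_s^3),
\end{equation}
where $|vK_3|$ is the absolute value of the convolution in $x$.

Through NLO, $K_2=K_3=0$, and Eq.~(\ref{test}) reduces to the known condition $\mathcal S=0$. That condition fails at NNLO. It fails even in the naive quark model case $H_u=0$, where a symmetric sea gives $\mathcal S=2vK_3H_s$. In this contribution a valence quark radiates an $s\bar s$ pair, and the photon interferes between the two quark lines. The flavor-diagonal form of difference cross sections~\cite{CL} is thus limited to NLO for this observable.

We next examine large $z$. Suppose that $H_s$ behaves as $(1-z)^\beta$ with $\beta>-1$, and that $H_u/H_s$ tends to a finite constant $r$. Then
\begin{equation}
\int_z^1\frac{d\hat z}{\hat z}\,H_s(z/\hat z)=\frac{1-z}{\beta+1}\,H_s(z)\,[1+o(1)].
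\end{equation}
By Eq.~(\ref{bounds}), the $K_2$ term is smaller by one more power of $1-z$, and the limit~(\ref{limit}) can be taken under the convolution. An analysis that omits the valence term of Eq.~(\ref{Seq}) would therefore find, at order $\alpha_s^2$ and fixed $x$, the spurious asymmetry
\begin{equation}\label{fake}
s^-_{\rm sp}(x,z)=-\frac{16}{3}\left(\frac{\alpha_s}{2\pi}\right)^2\frac{(1-r)(1-z)}{\beta+1}
\int_x^1\frac{d\hat x}{\hat x}\,\phi(\hat x)\,v\!\left(\frac x{\hat x}\right)+o(1-z).
\end{equation}
The true asymmetry does not depend on $z$. Equation~(\ref{fake}) thus establishes a precise version of the conjecture of Ref.~\cite{CDM}: at this order the ratio of background to signal in $\mathcal S$ vanishes at least linearly as $z\to1$. For a single target the conjecture needs the further assumption $r=0$, since the valence term is then present already at LO.

The size of the effect is set by
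\begin{equation}\label{moment}
\int_0^1dx\,x\,\phi(x)=3\zeta_3-\frac{11}{3}\zeta_2+\frac{35}{12}\simeq0.491 .
\end{equation}
For the illustrative values $\alpha_s=0.3$ and $\int dx\,xv=0.38$, the leading term of Eq.~(\ref{fake}) has the momentum integral $-2.3\times10^{-3}(1-r)(1-z)/(\beta+1)$. Three-loop evolution gives a genuine momentum asymmetry of about $-5\times10^{-4}$~\cite{Catani}. The two can be comparable, and for $r<1$ they have the same sign. At moderate $z$ the full kernels must be used.

We finally turn to the COMPASS measurement. The definition of $G^-$ gives
\begin{equation}
A^\Lambda-A^{\bar\Lambda}=\frac{G^-}{F^\Lambda}-A^{\bar\Lambda}\,\frac{F^\Lambda-F^{\bar\Lambda}}{F^\Lambda}.
\end{equation}
The last term reflects only the unequal yields, as the collaboration pointed out. It reported $A^\Lambda=-0.012\pm0.053$ and $A^{\bar\Lambda}=0.249\pm0.074$, with errors added in quadrature, from 69500 and 41600 events~\cite{COMPASS}. If the acceptances are equal and the errors independent, the yield term accounts for $-0.10$ of the difference $-0.26$, and $G^-/F^\Lambda=-0.16\pm0.07$. The target was isoscalar, so these data give only $G_p^-+G_n^-\propto5vH_u+2s^-H_s$ at LO. This average does not establish $s\ne\bar s$ unless $H_u$ is known. Proton data are needed as well to form $\mathcal S$.

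Our result has three limitations. First, it holds at leading power and omits target fragmentation, which can be large at fixed-target energies~\cite{Ellis,Zhao}. It is best suited to an electron-ion collider. Second, active heavy flavors must be added to the sums in Eqs.~(\ref{odd}) and (\ref{exact}). The kernels~(\ref{kernels}) still apply, but further FFs enter. Third, the separate spin transfers $A^\Lambda$ and $A^{\bar\Lambda}$ at NNLO involve polarized gluon fragmentation, which cancels in $G^-$ and which we have not calculated. We have not fitted any data, and we have not compared Eq.~(\ref{phi}) with the computer files of Ref.~\cite{EW}.

\section{SUMMARY}

We determined the yield-weighted difference of the $\Lambda$ and $\bar\Lambda$ spin transfers at NNLO. Its connected coefficient functions follow to all orders from those of $g_1^h$, and the remaining NNLO term is a finite interference. Equation~(\ref{main}) converts proton and neutron data into $s-\bar s$ without a hadronization model, and Eq.~(\ref{test}) tests a symmetric sea without polarized FFs. The valence quarks imitate a strange asymmetry at this order, but their contribution is calculable and decreases at large $z$. Measurements of both yields and both polarizations, on hydrogen and deuterium in the same $x$ and $z$ bins, would allow these relations to be applied.

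\appendix
\section{}

\emph{Kinematics.} Here $x$ and $z$ are partonic variables, and $X=1-x$. Write $q=n-xp$ with $p^2=n^2=0$, and choose units with $2p\cdot n=1$. Parton 1 is the outgoing quark on line $i$. Partons 2 and 3 are the members of the pair with negative and positive helicity. We use the spinors $(1,0)$ for $p$, $(0,1)$ for $n$, and $(a_k,b_k)$ for parton $k$, with $b_k=\sqrt{z_k}$ and $z_k=2p\cdot p_k$. Then
\begin{equation}
\langle kl\rangle=a_kb_l-a_lb_k,\qquad [lk]=\langle kl\rangle^*,\qquad
t_k\equiv-(p_k-q)^2=|a_k|^2+x(1-z_k).
\end{equation}
Momentum conservation reads
\begin{equation}\label{cons}
\sum_kz_k=1,\qquad\sum_k|a_k|^2=X,\qquad\sum_ka_kb_k=0 .
\end{equation}
It implies $|a_1|^2+s_{23}=X(1-z_1)$ and its permutations, where $s_{kl}=|\langle kl\rangle|^2$.

The one-particle measure is proportional to $dz_k\,d^2a_k$. Hence the $z_k$ are uniform on the simplex, with density 2. At fixed $z_k$, the pair $(a_1,\langle23\rangle)/\sqrt{X(1-z_1)}$ is uniform on the unit sphere of $\mathbb C^2$. In particular, $\sigma=s_{23}/[X(1-z_1)]$ is uniform on $[0,1]$. We denote the normalized average by $\mathbb E$. The total phase space volume is $X/(256\pi^3)$.

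\emph{Amplitudes.} Let parton 2 be the quark of the pair. With couplings and color removed, the four tree diagrams give
\begin{align}
2\sqrt2\,U&=\frac{\bar u_2\gamma_\alpha v_3}{s_{23}}\;\bar u_1\!\left[\frac{\gamma^\alpha(\slashed p+\slashed q)\slashed\epsilon}{X}
-\frac{\slashed\epsilon(\slashed p_1-\slashed q)\gamma^\alpha}{t_1}\right]\!u_p,\nonumber\\
2\sqrt2\,V&=\frac{\bar u_1\gamma^\alpha u_p}{z_1}\;\bar u_2\!\left[\frac{\slashed\epsilon(\slashed p_2-\slashed q)\gamma_\alpha}{t_2}
+\frac{\gamma_\alpha(\slashed q-\slashed p_3)\slashed\epsilon}{t_3}\right]\!v_3 .
\end{align}
By parity it suffices to take $\lambda=+$, for which $\epsilon^\mu=\langle n|\gamma^\mu|p]/\sqrt2$. These tree amplitudes are standard~\cite{BDKW}. In our variables, for incoming helicity $\eta=\pm$, the Fierz identity gives
\begin{align}
U_-&=\frac{a_1z_3}{[32]\,t_1},\nonumber\\
U_+&=\frac1{s_{23}}\left\{\frac{b_1b_2(xb_3-a_1[13])}{t_1}-\frac{a_2[13]}{X}\right\}
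=\frac1{Xt_1}\left\{\frac{xb_1b_2a_2}{\langle23\rangle}-\frac{[13](xb_3-a_1[13])}{[32]}\right\},\nonumber\\
V_-&=-\frac{z_3}{z_1}\left\{\frac{a_2\langle31\rangle}{t_2}+\frac{a_3\langle21\rangle}{t_3}\right\}
=-\frac{z_3\,(a_2a_3+x\langle21\rangle\langle31\rangle)}{b_1t_2t_3},\label{amps}\\
V_+&=-\frac1{z_1}\left\{\frac{a_2(1-z_2)[13]}{t_2}+\frac{b_2b_3(xb_1+a_3[13])}{t_3}\right\}
=-\frac{a_2[13](xb_1+a_3[13])+xb_2b_3(1-z_2)}{b_1t_2t_3}.\nonumber
\end{align}
The second forms follow from these consequences of Eq.~(\ref{cons}):
\begin{gather*}
a_1[13]=a_2[32]-Xb_3,\qquad(1-z_1)a_2=b_3\langle23\rangle-a_1b_1b_2,\\
t_1+s_{23}=1-z_1,\qquad t_2+s_{13}=1-z_2,\qquad t_2+t_3+|a_1|^2=1+xz_1,\\
a_2b_3t_3+a_3b_2t_2=b_1\left[xb_1(a_2b_3+a_3b_2)-a_1^*a_2a_3-xa_1b_2b_3\right].
\end{gather*}
If parton 3 is the quark, reversal of line $j$ leaves $U$ unchanged and reverses the sign of $V$.

The Born term fixes the normalization to $T=(8\pi)^{-1}\sum\lambda\eta'\int d\Phi\,|\mathcal M|^2\delta(z-z_{\rm obs})$. We include the factor $g^4C_FT_F=64\pi^4(\alpha_s/2\pi)^2C_FT_F$, the phase space volume and both photon helicities. With $\delta_k=\delta(z-z_k)$, the unsubtracted disconnected term is
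\begin{equation}
T_{ji}^{(2)}=\frac{C_FT_FX}{2}\sum_\eta\mathbb E\left[\delta_3\,|e_iU_\eta-e_jV_\eta|^2-\delta_2\,|e_iU_\eta+e_jV_\eta|^2\right],
\end{equation}
and $T_{\bar\jmath i}^{(2)}$ has $e_j\to-e_j$. Their difference gives $K_3$. Observing parton 1 instead, the $|V|^2$ term gives $K_2$. Thus
\begin{equation}\label{integrals}
K_2^{(2)}=C_FT_FX\,\mathbb E\left[\delta_1\left(|V_+|^2-|V_-|^2\right)\right],\qquad
K_3^{(2)}=-2C_FT_FX\,\mathbb E\left[(\delta_2+\delta_3)Z\right],
\end{equation}
where $Z={\rm Re}\,(U_+V_+^*+U_-V_-^*)$.

\emph{Bounds.} We have $t_k\ge x(1-z_k)$, and both $|a_1|^2$ and $s_{23}$ are at most $X(1-z_1)$, with the same bounds for the permutations. The last forms in Eq.~(\ref{amps}) then give
\begin{equation}
|U_\pm|\le\frac{2}{xX(1-z_1)^{3/2}\sqrt\sigma},\qquad
|V_\pm|\le\frac{3}{x^2\sqrt{z_1(1-z_2)(1-z_3)}} .
\end{equation}
Put $\varepsilon=1-z$. For $z_1=z$ we have $|V_\pm|^2\le9/(x^4z^3)$ and $\mathbb E[\delta_1]=2\varepsilon$, which proves the first bound in Eq.~(\ref{bounds}). For $z_2=z$ or $z_3=z$, put $z_1=\varepsilon\tau$. The measure of the $z_k$ becomes $2\varepsilon\,d\tau$, and
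\begin{equation}\label{major}
\varepsilon X|Z|\le\frac{12}{x^3z^2\sqrt{\sigma\tau}} .
\end{equation}
The right side is integrable, which proves the second bound. It also allows us to take $\varepsilon\to0$ under the integral.

\emph{The limit $z\to1$.} For $z_2\to1$, the quantities $b_1$, $b_3$, $a_2$ and $[13]$ are $O(\sqrt\varepsilon)$. Hence $U_\pm=O(\varepsilon)$, and the $\delta_2$ term vanishes.

For $z_3\to1$, define $\bar\tau=1-\tau$ and
\[
B=a_1\sqrt\tau+a_2\sqrt{\bar\tau},\qquad E=x+|a_2|^2,\qquad Y=x+|B|^2 .
\]
In the limit $|a_1|^2+|a_2|^2=X$, $a_3\simeq-\sqrt\varepsilon B$, $t_1=1+x-E$, $t_2=E$ and $t_3\simeq\varepsilon Y$. The amplitudes become
\begin{align}
U_-&\to\frac{a_1}{a_2^*t_1},&
\varepsilon\tau V_-&\to\frac{a_1a_2}{E}+\frac{B(a_2\sqrt\tau-a_1\sqrt{\bar\tau})}{Y},\nonumber\\
U_+&\to\frac{a_1^*}{a_2^*X},&
\varepsilon\tau V_+&\to\frac{a_1^*a_2}{E}-\frac{\sqrt{\bar\tau}\,(x\sqrt\tau+a_1^*B)}{Y}.
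\end{align}
We eliminate ${\rm Re}\,(a_1a_2^*)$ in favor of $Y$ and find
\begin{align}
\varepsilon Z&\to\frac1{\tau(E-x)}\left(\frac{P_-}{t_1}+\frac{P_+}{X}\right),\\
YP_-&=(Y-E)\left(\frac{1+x}2-\frac xE\right)+\frac{\tau X^2}{2},\nonumber\\
YP_+&=(Y-E)\left(\frac{t_1}2-\frac xE\right)+\frac\tau2\left[1+x^2-(1+x)E\right].\nonumber
\end{align}

The variable $E$ is uniform on $[x,1]$. At fixed $E$, the variable $\tau$ and the phase of $a_1a_2^*$ cover a two-sphere uniformly. Both $\tau$ and $(Y-x)/X$ have the form $(1-\cos\theta)/2$ about some axis, and $Y=E$ at the point $\tau=0$. So $Y$ is uniform on $[x,1]$, and the azimuthal average of $1/\tau$ at fixed $Y$ is $X/|Y-E|$. The sphere averages, denoted by a bar, are therefore
\begin{equation}
\overline{(Y-E)/(\tau Y)}=\ln\frac{x}{E^2},\qquad \overline{1/Y}=-\frac{\ln x}{X}.
\end{equation}
With $L=\ln x$ and $l=\ln(E/x)$, they give
\begin{equation}
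\frac{\overline{P_-/\tau}}{E-x}=\frac{Xl}{E-x}-\frac{L+2l}{E},\qquad
\frac{\overline{P_+/\tau}}{E-x}=l\left(\frac1{E-x}+1-\frac2E\right)+L\left(\frac1X-\frac1E\right).
\end{equation}
The remaining integral over $E$ follows from partial fractions and
\begin{equation}
\int_x^1\frac{l\,dE}{E-x}={\rm Li}_2(X)+\frac{L^2}2,\qquad
\int_x^1\frac{l\,dE}{1+x-E}=S_2(x)+\frac{L^2}2 .
\end{equation}
The two helicities contribute
\begin{align}
\int_x^1\frac{\overline{P_-/\tau}\;dE}{(E-x)\,t_1}&=X\left[{\rm Li}_2(X)+L^2\right]-\frac{1+x^2}{1+x}S_2(x),\nonumber\\
\int_x^1\frac{\overline{P_+/\tau}\;dE}{(E-x)\,X}&=\frac{{\rm Li}_2(X)+L^2/2}{X}-1 .
\end{align}
Their sum is $\phi(x)$. The prefactor is $-2C_FT_FX\cdot2\cdot X^{-1}=-4C_FT_F$, which proves Eq.~(\ref{limit}).

Finally, Eq.~(\ref{moment}) follows from
\begin{gather}
\int_0^1dx\,xX\left[{\rm Li}_2(X)+L^2\right]=\frac{\zeta_2}6+\frac1{216},\qquad
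\int_0^1dx\,\frac xX\left[{\rm Li}_2(X)+\frac{L^2}2\right]=2\zeta_3-\zeta_2,\nonumber\\
\int_0^1dx\,\frac{x(1+x^2)}{1+x}S_2(x)=\frac{17}6\zeta_2-\zeta_3-\frac{737}{216}.
\end{gather}
The last integral is done by parts, using $S_2(1)=0$ and $S_2'(x)=XL/[x(1+x)]$.

\end{document}
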